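\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hv}{\widehat{v}}

\begin{document}
\title[Degenerate compressible Navier-Stokes equations]{A short proof of the global well-posedness of regular solutions to the compressible Navier-Stokes equations with degenerate viscosities and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of a theorem of Xin and Zhu: the three-dimensional isentropic Navier-Stokes equations with viscosities proportional to $\rho^\delta$, $\delta>1$, have a unique global regular solution with vacuum if the initial density is small, the initial velocity is expanding, and the parameters satisfy one of three conditions. In self-similar variables, all three cases follow from one inequality for test functions in the scalar product of $H^3$. Galerkin approximations inherit this inequality and yield the global solution directly, so no local theory is needed. The argument also enlarges the admissible range of viscosity coefficients.
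\end{abstract}

\maketitle

\section{Introduction}

The density $\rho\ge 0$ and the velocity $u\in\R^3$ of a viscous isentropic gas in the whole space obey
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[3pt]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb{T}.
\end{cases}
\end{equation}
We take the pressure and the viscous stress to be
\begin{equation}\label{laws}
P=A\rho^\gamma,\qquad \mathbb{T}=\rho^\delta\,\mathbb{S}(u),\qquad
\mathbb{S}(u)=\alpha\big(\nabla u+(\nabla u)^\top\big)+\beta\dv u\,\mathbb{I}_3,
\end{equation}
where
\begin{equation}\label{par}
A>0,\quad \gamma>1,\quad \delta>1,\quad \alpha>0,\quad 2\alpha+3\beta\ge 0 .
\end{equation}
In particular $\alpha+\beta\ge\alpha/3>0$. Power laws for the viscosity come from kinetic theory \cite{CC}. The Cauchy problem is completed by
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad \rho(t,x)\to0\quad\text{as }|x|\to\infty .
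\end{equation}

As in \cite{XZ}, we write $|f|_q=\|f\|_{L^q(\R^3)}$, $\|f\|_s=\|f\|_{H^s(\R^3)}$ and $\int f=\int_{\R^3}f$, and $\Xi$ is the set of $f\in L^1_{loc}$ with
$$
\|f\|_\Xi=|\nabla f|_\infty+\|\nabla^2f\|_2<\infty .
$$
The norm of $H^3$ is fixed by $\|f\|_3^2=\langle f,f\rangle$, where
$$
\langle f,g\rangle=\sum_{|\zeta|\le3}\int\partial^\zeta f\cdot\partial^\zeta g .
$$
For $g\in C_c^\infty$ this equals $\int f\cdot\Lambda g$ with $\Lambda=\sum_{|\zeta|\le 3}(-1)^{|\zeta|}\partial^{2\zeta}$, and so makes sense for every $f\in L^1_{loc}$.

At vacuum, both the time derivative and the viscous term of the momentum equations degenerate. Local regular solutions were constructed by Li-Pan-Zhu \cite{LPZ} for $1<\delta\le\min\{3,(\gamma+1)/2\}$, and by Geng-Li-Zhu \cite{GLZ} for all $\delta>1$. For the Euler equations, Serre \cite{Se} and Grassin \cite{Gr} had shown that a small density and an expanding velocity produce a global smooth flow close to a solution of the Burgers equations. Xin-Zhu \cite{XZ} proved the corresponding theorem for \eqref{ns}--\eqref{data}, and that theorem is our subject. More recently, expanding viscous flows were studied by Bresch-Zhang-Zhu \cite{BZZ} for $\delta=1$ and positive density, and by Hu-Xin-Yuan \cite{HXY} for a spherically symmetric free boundary problem. These works concern other regimes, and we know of no earlier simplification of the proof in \cite{XZ}.

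\subsection{Symmetric formulation}
Put $a=\frac{\gamma-1}{2}$, $\theta=\frac{\delta}{\delta-1}$, $c_*=\sqrt{A\gamma}/a$, and
$$
\varphi=\rho^{\frac{\delta-1}{2}},\qquad \phi=c_*\rho^{a},\qquad
\cV(\nu,u)=\nu\dv\mathbb{S}(u)+\theta\,\mathbb{S}(u)\nabla\nu .
$$
Where $\rho>0$, the equations \eqref{ns} take the form
\begin{equation}\label{sym}
\begin{cases}
\varphi_t+u\cdot\nabla\varphi+\frac{\delta-1}{2}\varphi\dv u=0,\\[3pt]
\phi_t+u\cdot\nabla\phi+a\phi\dv u=0,\\[3pt]
u_t+u\cdot\nabla u+a\phi\nabla\phi=\cV(\varphi^2,u).
\end{cases}
\end{equation}
The variable $\phi$ goes back to Makino-Ukai-Kawashima \cite{MUK}, and the system \eqref{sym} is that of \cite{GLZ,XZ}.

\subsection{Global-in-time well-posedness of smooth solutions}
Let $\hu$ be the classical solution, provided by Proposition \ref{burgers} below, of
\begin{equation}\label{bur}
\hu_t+\hu\cdot\nabla\hu=0,\qquad \hu|_{t=0}=u_0 .
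\end{equation}
We use the solution class of \cite{XZ}.

\begin{definition}\label{def}
A distributional solution $(\rho,u)$ of \eqref{ns}--\eqref{data} in $[0,T]\times\R^3$ is called regular if, for every $s'\in[2,3)$,
\begin{itemize}
\item[(A)] $\rho\ge0$ and $\big(\rho^{\frac{\delta-1}{2}},\rho^{\frac{\gamma-1}{2}}\big)\in C([0,T];H^{s'}_{loc})\cap L^\infty([0,T];H^3)$;
\item[(B)] $u-\hu\in C([0,T];H^{s'}_{loc})\cap L^\infty([0,T];H^3)$ and $\rho^{\frac{\delta-1}{2}}\nabla^4u\in L^2([0,T];L^2)$;
\item[(C)] $u_t+u\cdot\nabla u=0$ where $\rho=0$.
\end{itemize}
\end{definition}

In (B), $\varphi\nabla^4u$ is the distribution $\nabla(\varphi\nabla^3u)-\nabla\varphi\otimes\nabla^3u$. In (C), it is understood that $u_t$ is a locally integrable function and that the identity holds almost everywhere on $\{\rho=0\}$. For the solution constructed below it holds at every point of this set.

\begin{theorem}\label{main}
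Assume \eqref{par} and one of the conditions
$$
(P_1^*)\ \ \frac{2\alpha+3\beta}{2\alpha+\beta}<\frac32-\frac1\delta;\qquad
(P_2)\ \ \delta\ge2\gamma-1;\qquad (P_3)\ \ \delta=\gamma .
$$
There is a constant $D_0=D_0(\gamma,\delta,\alpha,\beta,A,\kappa,\|u_0\|_\Xi)>0$ with the following property. If
\begin{itemize}
\item[$(A_1)$] $\rho_0\ge0$ and $\big\|\rho_0^{\frac{\gamma-1}{2}}\big\|_3+\big\|\rho_0^{\frac{\delta-1}{2}}\big\|_3\le D_0$,
\item[$(A_2)$] $u_0\in\Xi$ and $\operatorname{Dist}\big(\operatorname{Sp}(\nabla u_0(x)),\R_-\big)\ge\kappa>0$ for all $x\in\R^3$,
\end{itemize}
then for every $T>0$ the problem \eqref{ns}--\eqref{data} has exactly one regular solution in $[0,T]\times\R^3$. Under $(P_2)$, the second norm in $(A_1)$ may be omitted.

If moreover $\min(\gamma,\delta)\le3$, the solution is classical: $\rho,u\in C^1([0,T]\times\R^3)$, the stress $\mathbb T$ and its first space derivatives are continuous on $[0,T]\times\R^3$, and \eqref{ns} holds at every point.
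\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.4]{XZ}, which has the condition $(P_1)$: $2\alpha+3\beta=0$ in place of $(P_1^*)$. It also contains the case $(P_0)$ of \cite[Remark 1.2]{XZ}, which requires $(P_1^*)$ together with a further inequality, called $M_2<-1$ there. The quadratic form behind these conditions is that of \cite[\S5]{XZ}. The further inequality disappears because we give the density a suitable weight $K$ in the energy.
\end{remark}

The proof in \cite{XZ} first builds local solutions for compactly supported densities, by linearization, artificial viscosity, truncation of $\hu$ and iteration. It then estimates the derivatives order by order with different time weights, once for $(P_0)$--$(P_1)$ and once for $(P_2)$--$(P_3)$, and finally removes the restriction on the support. Three observations replace these steps.
\begin{enumerate}
\item In the variables $\log(1+t)$ and $x/(1+t)$, the expansion acts as a constant damping on every unknown. The plain $H^3$ norm is then the right energy.
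\item In all three cases the gradient of the viscosity $\nu$ factors as $h\nabla\psi$, with $h,\psi\in H^3$ and $|h|\le C\sqrt\nu$. Every viscous commutator is then of one of two kinds, according to whether $h$ is differentiated or not.
\item The resulting inequality holds for test functions, with no equation and no sign condition imposed on them. So it applies to Galerkin approximations in the scalar product of $H^3$. These are compactly supported, which makes the growth of $\hu$ harmless, and one passage to the limit gives the global solution.
\end{enumerate}
The tools themselves are known. The comparison with $\hu$ and the rescaling of space come from \cite{Se,Gr}. Related rescalings were used by Had\v{z}i\'c-Jang \cite{HJ} for the Euler equations, and by Carles-Carrapatoso-Hillairet \cite{CCH} for weak solutions with $\delta=1$. Galerkin's method in a high order scalar product was applied to the incompressible Euler equations by Temam \cite{Te} and Kato-Lai \cite{KL}.

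The paper is arranged as follows. In \S2 we state a bound for $\hu$ and some calculus inequalities. The energy inequality is derived in \S3. In \S4 we solve \eqref{sym} globally and prove uniqueness, and in \S5 we return to \eqref{ns}. The appendix proves the statements of \S2. No result of \cite{XZ} is used.

\section{Preliminary}

Unless otherwise stated, $C$ denotes a constant depending only on $\gamma$, $\delta$, $\alpha$, $\beta$, $A$, $\kappa$ and $\|u_0\|_\Xi$. The self-similar variables are
\begin{equation}\label{ss}
\tau=\log(1+t),\qquad y=\frac{x}{1+t}.
\end{equation}
In these variables, Grassin's decay estimates \cite{Gr} reduce to one bound.

\begin{proposition}\label{burgers}
Under $(A_2)$, the problem \eqref{bur} has a unique solution $\hu\in C^2([0,\infty)\times\R^3)$, and $\hv(\tau,y)=\hu(t,x)-y$ satisfies $\|\hv(\tau)\|_\Xi\le Ce^{-\tau}$ for $\tau\ge0$.
\end{proposition}

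Next, set $[g]=|g|_\infty+\|\nabla g\|_1$, so that $[g]\le C\|g\|_2$.

\begin{lemma}\label{calc}
For $f\in C_c^\infty(\R^3)$ one has $|f|_\infty\le\|f\|_3$ and, whenever the right-hand sides are finite,
\begin{align}
|\nabla^if\,\nabla^jg\,\nabla^k\tilde g|_2&\le C\|f\|_2\,[g]\,[\tilde g]&&\text{for } i+j+k\le2,\label{prod}\\
\|\nabla^if\,\nabla^jg\|_{-1}&\le C\|f\|_2\,[g]&&\text{for } i+j\le3,\label{neg}\\
|\partial^\zeta(gf)-g\,\partial^\zeta f|_2&\le C\|f\|_2\,[\nabla g]&&\text{for } |\zeta|\le3.\label{comm}
\end{align}
\end{lemma}

The last lemma is needed only under $(P_2)$. Its proof uses an integration by parts of the type employed by Lions-Villani \cite{LV} for square roots.

\begin{lemma}\label{power}
If $0\le f\in H^3$ and $q\ge2$, then $\|f^q\|_3\le C(q)\|f\|_3^q$.
\end{lemma}

\section{Uniform energy estimates}

\subsection{Reformulation}
We distinguish two cases and attach an exponent $p$ to each.
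\begin{itemize}
\item[] \textbf{Case 1:} $(P_1^*)$ holds, and $p=2$.
\item[] \textbf{Case 2:} $(P_2)$ or $(P_3)$ holds, and $p=2(\delta-1)/(\gamma-1)$.
\end{itemize}
If both apply we choose Case 2. In either case $p=2$ or $p\ge4$. Set
$$
b=\frac{\delta-1}{p},\qquad d=3b+\frac1p,\qquad \ell=\theta(2\alpha+3\beta)\ge0 .
$$
As functions of $(\tau,y)$, the unknowns are
$$
U=(\psi,\phi,w)=\big(e^{-\tau/p}\rho^{b},\ c_*\rho^a,\ u-\hu\big),
$$
and we abbreviate $v=\hv+w$ and $\nu=|\psi|^p$. Thus $u=y+v$ and $\nu=e^{-\tau}\varphi^2$. In Case 2 we have $b=a$, and therefore
\begin{equation}\label{link}
c_*\psi=e^{-\tau/p}\phi .
\end{equation}

Note that $(1+t)(\partial_t+u\cdot\nabla_x)=\partial_\tau+v\cdot\nabla_y$ and $(1+t)\nabla_x=\nabla_y$. With derivatives taken in $y$, we also have $\dv u=3+\dv v$ and $\cV(\nu,y)=\ell\nabla\nu$. Multiplying the equations for $\rho^b$, $\phi$ and $u-\hu$ by $1+t$, we arrive at
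\begin{equation}\label{ref}
\begin{cases}
\psi_\tau=-d\psi-v\cdot\nabla\psi-b\psi\dv v,\\[3pt]
\phi_\tau=-3a\phi-v\cdot\nabla\phi-a\phi\dv v,\\[3pt]
w_\tau=-w-v\cdot\nabla w-w\cdot\nabla\hv-a\phi\nabla\phi+\ell\nabla\nu+\cV(\nu,v),
\end{cases}
\end{equation}
with initial value $U_0=(\rho_0^b,c_*\rho_0^a,0)$. We write \eqref{ref} as $U_\tau=F(\tau,U)$, where $F=(F_1,F_2,F_3)$.

Define
$$
E=K\|\psi\|_3^2+\|\phi\|_3^2+\|w\|_3^2,\qquad
K=\begin{cases}(2\alpha+\beta)d/b^2&\text{in Case 1},\\ 0&\text{in Case 2},\end{cases}
$$
and
$$
\cD^2=\sum_{|\zeta|\le3}\int\nu|\nabla\partial^\zeta w|^2,\qquad
\cD_*^2=\sum_{|\zeta|\le3}\int\nu|\dv\partial^\zeta w|^2 .
$$
Then $C^{-1}\|U\|_3^2\le E\le C\|U\|_3^2$, provided that \eqref{link} holds in Case 2. This section proves the following inequality, in which $U$ need not solve any equation.

\begin{proposition}\label{key}
There are constants $\epsilon,\eta,C_1>0$, with the same dependence as $C$, such that the following holds. Let $\tau\ge0$ and $U=(\psi,\phi,w)\in C_c^\infty(\R^3;\R^5)$ with $\|U\|_3\le1$, and in Case 2 assume \eqref{link}. Then
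\begin{equation}\label{keyineq}
K\langle F_1,\psi\rangle+\langle F_2,\phi\rangle+\langle F_3,w\rangle
\le-\epsilon E-\frac\eta2\cD^2+C_1\big(e^{-2\tau/p}+\sqrt E\big)E .
\end{equation}
\end{proposition}

For the rest of the section fix such $\tau$ and $U$, and put $N=\|\hv\|_\Xi+\|w\|_3$. By Proposition \ref{burgers},
\begin{equation}\label{N}
[\nabla v]\le CN,\qquad N\le C\big(e^{-\tau}+\sqrt E\big)\le C .
\end{equation}
Let $h=p|\psi|^{p-2}\psi$. Since $p=2$ or $p\ge4$, the function $s\mapsto|s|^{p-2}s$ is of class $C^3$. As $|\psi|_\infty\le1$, the chain rule gives
\begin{equation}\label{h}
\nabla\nu=h\nabla\psi,\qquad \|h\|_3\le C\|\psi\|_3,\qquad |h|\le p\sqrt\nu,\qquad \sqrt\nu\le|\psi| .
\end{equation}

\subsection{Estimates on the viscous term}
For $0<\eta\le\alpha$ let
$$
\mathbb A(v)=\eta\nabla v+(\alpha-\eta)\big(\nabla v-(\nabla v)^\top\big)+(2\alpha+\beta-\eta)\dv v\,\mathbb I_3 ,
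$$
where $(\nabla v)_{ij}=\partial_jv^{(i)}$ and the divergence of a matrix is taken row by row. Both $\dv\mathbb A(v)$ and $\dv\mathbb S(v)$ equal $\alpha\triangle v+(\alpha+\beta)\nabla\dv v$. Hence
\begin{gather}
\cV(\nu,v)=\dv\big(\nu\mathbb A(v)\big)+\big(\theta\mathbb S(v)-\mathbb A(v)\big)\nabla\nu,\label{split}\\
\mathbb A(v):\nabla v\ge\eta|\nabla v|^2+(2\alpha+\beta-\eta)|\dv v|^2 .\label{coer}
\end{gather}

\begin{lemma}\label{visc}
For $0<\eta\le\alpha$,
$$
\langle\cV(\nu,v),w\rangle\le-\eta\cD^2-(2\alpha+\beta-\eta)\cD_*^2+CN\|\psi\|_3\big(\cD+\|w\|_3\big).
$$
\end{lemma}

\begin{proof}
Let $|\zeta|\le3$. By \eqref{split} and Leibniz' rule,
$$
\partial^\zeta\cV(\nu,v)=\dv\big(\nu\mathbb A(\partial^\zeta v)\big)+R_\zeta ,
$$
where $\nu$ is differentiated at least once in every term of $R_\zeta$. Since $\nabla\nu=h\nabla\psi$, the components of $R_\zeta$ are linear combinations, with constant coefficients, of components of
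\begin{equation}\label{terms}
\nabla^ih\ \nabla^j(\nabla\psi)\ \nabla^k(\nabla v),\qquad i+j+k=|\zeta|\le3 .
\end{equation}

\textbf{Step 1:} The principal part. Its pairing with $\partial^\zeta w$ is
$$
-\int\nu\,\mathbb A(\partial^\zeta w):\nabla\partial^\zeta w-\int\nu\,\mathbb A(\partial^\zeta\hv):\nabla\partial^\zeta w .
$$
After summation in $\zeta$, the first integral gives the two negative terms of the lemma by \eqref{coer}. The second is bounded by $C\cD\,|\psi\nabla\partial^\zeta\hv|_2\le CN\|\psi\|_3\cD$. Here we use $|\psi|_2|\nabla\hv|_\infty$ if $\zeta=0$, and $|\psi|_\infty|\nabla\partial^\zeta\hv|_2$ otherwise.

\textbf{Step 2:} The terms \eqref{terms} with $i\ge1$. At most two derivatives fall on the three factors $\nabla h$, $\nabla\psi$ and $\nabla v$. By \eqref{prod}, the product has $L^2$ norm at most $CN\|\psi\|_3$. Its pairing with $\partial^\zeta w$ is thus at most $CN\|\psi\|_3\|w\|_3$.

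\textbf{Step 3:} The terms \eqref{terms} with $i=0$. We attach $h$ to $\partial^\zeta w$. By \eqref{neg} and $|h|\le p\sqrt\nu$, the pairing is at most
$$
C\big\|\nabla^j(\nabla\psi)\,\nabla^k(\nabla v)\big\|_{-1}\,\|h\,\partial^\zeta w\|_1\le CN\|\psi\|_3\big(\cD+\|w\|_3\big).
$$
This proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
\textbf{Step 1:} Transport terms. Let $f$ be a component of $U$. Using \eqref{comm} with $g=v$ and integrating by parts, and then using \eqref{comm} with $g=\nabla\hv$, we get
$$
|\langle v\cdot\nabla f,f\rangle|\le CN\|f\|_3^2,\qquad \|f\nabla\hv\|_3\le CN\|f\|_3 .
$$
So the terms $v\cdot\nabla U$, $\psi\dv\hv$, $\phi\dv\hv$ and $w\cdot\nabla\hv$ contribute at most $CNE$.

\textbf{Step 2:} Coupling terms. For $g\in C^3_c$ and $f\in C_c^\infty$ set
$$
J(g,f)=\sum_{|\zeta|\le3}\int g\,\partial^\zeta f\,\dv\partial^\zeta w .
$$
By \eqref{comm} and one integration by parts,
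$$
\big|\langle g\dv w,f\rangle-J(g,f)\big|+\big|\langle g\nabla f,w\rangle+J(g,f)\big|\le C\|g\|_3\|f\|_3\|w\|_3 .
$$
Taking $g=f=\phi$ gives $|\langle\phi\dv w,\phi\rangle+\langle\phi\nabla\phi,w\rangle|\le CNE$. The two remaining coupling terms satisfy
\begin{align*}
-Kb\langle\psi\dv w,\psi\rangle+\ell\langle h\nabla\psi,w\rangle
&\le-KbJ(\psi,\psi)-\ell J(h,\psi)+CNE\\
&\le(Kb+p\ell)\,\cD_*\|\psi\|_3+CNE .
\end{align*}
Here we used \eqref{h}, and the fact that $|\psi|=\sqrt\nu$ whenever $K\ne0$. By Young's inequality,
$$
(Kb+p\ell)\,\cD_*\|\psi\|_3\le(2\alpha+\beta-\eta)\cD_*^2+M_\eta\|\psi\|_3^2,\qquad
M_\eta=\frac{(Kb+p\ell)^2}{4(2\alpha+\beta-\eta)} .
$$

\textbf{Step 3:} Conclusion. We add these bounds, Lemma \ref{visc} and the damping terms, and use $CN\|\psi\|_3\cD\le\frac\eta2\cD^2+C\eta^{-1}NE$. The left-hand side of \eqref{keyineq} is then at most
$$
(M_\eta-Kd)\|\psi\|_3^2-3a\|\phi\|_3^2-\|w\|_3^2-\frac\eta2\cD^2+C\eta^{-1}NE .
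$$

In Case 1 we have $d=\frac{3\delta-2}{2}$, $2\ell b=\delta(2\alpha+3\beta)$ and $Kb^2=(2\alpha+\beta)d$. So $(P_1^*)$ says exactly that $2\ell<Kb$. Consequently
$$
M_0<\frac{(2Kb)^2}{4(2\alpha+\beta)}=Kd,
$$
and we fix $\eta\in(0,\alpha]$ so small that $M_\eta<Kd$.

In Case 2 we take $\eta=\alpha$. Here $K=0$, and \eqref{link} gives $M_\eta\|\psi\|_3^2\le Ce^{-2\tau/p}E$.

In both cases \eqref{keyineq} follows from \eqref{N} and $e^{-\tau}\le e^{-2\tau/p}$. \qed

\section{Global-in-time well-posedness of the symmetric system}

We consider solutions of \eqref{sym} in the class
\begin{equation}\label{class}
(\varphi,\phi,u-\hu)\in L^\infty([0,T];H^3)\cap C([0,T];L^2_{loc}).
\end{equation}
By interpolation, such triples lie in $C([0,T];H^{s'}_{loc})$ for all $s'<3$. In particular, $\varphi$, $\phi$, $u$ and their first space derivatives are continuous. Moreover $\nabla u$ is bounded and $|u|\le C(1+|x|)$, with $C$ depending on the solution and on $T$. The flow defined by $\partial_tX=u(t,X)$, $X(0,\xi)=\xi$, therefore consists of $C^1$ diffeomorphisms of $\R^3$.

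\begin{theorem}\label{thsym}
Under the hypotheses of Theorem \ref{main}, for every $T>0$ the system \eqref{sym} has exactly one solution in the class \eqref{class} with initial value $(\rho_0^{\frac{\delta-1}{2}},c_*\rho_0^a,u_0)$. It satisfies $\varphi\nabla^4u\in L^2([0,T];L^2)$, and $(\varphi,\phi)=(\rho^{\frac{\delta-1}{2}},c_*\rho^a)$, where
\begin{equation}\label{rho}
\rho(t,X(t,\xi))=\rho_0(\xi)\exp\Big(-\int_0^t\dv u(s,X(s,\xi))\,{\rm d}s\Big).
\end{equation}
\end{theorem}

\subsection{Existence}
By $(A_1)$ we have $\|U_0\|_3\le CD_0$. In Case 2, where $b=a$, this uses only the first norm in $(A_1)$.

\textbf{Step 1:} Galerkin approximations. Choose a sequence in $C_c^\infty(\R^3)$ that is dense in the Schwartz space $\mathcal S$. The Gram-Schmidt process turns it into an orthonormal basis $(e_k)\subset C_c^\infty$ of $H^3$ whose span is dense in $\mathcal S$. Let $U_n=(\psi_n,\phi_n,w_n)$, with components in $\operatorname{span}\{e_1,\dots,e_n\}$, solve componentwise
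\begin{equation}\label{gal}
\frac{\rm d}{{\rm d}\tau}\langle U_n,e_k\rangle=\langle F(\tau,U_n),e_k\rangle,\qquad
\langle U_n(0),e_k\rangle=\langle U_0,e_k\rangle,\qquad k\le n .
\end{equation}
The right-hand side is continuous in $\tau$ and locally Lipschitz in $U_n$, so this system of ordinary differential equations has a unique maximal solution. In Case 2, once $w_n$ is known, $c_*e^{\tau/p}\psi_n$ and $\phi_n$ solve the same linear system with the same initial value. Hence $U_n$ satisfies \eqref{link}.

Let $E_n$ and $\cD_n$ be the quantities $E$ and $\cD$ for $U_n$. By \eqref{gal}, $\frac12E_n'$ equals the left-hand side of \eqref{keyineq} for $U_n$. Fix $E_*>0$, independent of $n$, so that $E_n\le E_*$ implies $\|U_n\|_3\le1$ and $2C_1\sqrt{E_n}\le\epsilon$. As long as $E_n\le E_*$, Proposition \ref{key} gives
$$
E_n'+\epsilon E_n+\eta\cD_n^2\le2C_1e^{-2\tau/p}E_n ,
$$
and then, by Gronwall's inequality,
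\begin{equation}\label{bound}
e^{\epsilon\tau}E_n(\tau)+\eta\int_0^\tau\cD_n^2\,{\rm d}s\le e^{pC_1}E_n(0)\le CD_0^2 .
\end{equation}
We choose $D_0$ so that the right-hand side is less than $E_*$. Then $E_n$ never reaches $E_*$. So $U_n$ is global, and \eqref{bound} holds for all $\tau\ge0$.

\textbf{Step 2:} Passing to the limit. By \eqref{bound}, $F(\tau,U_n)$ is bounded in $L^2_{loc}$, uniformly in $n$ and locally uniformly in $\tau$. For each $k$, the functions $\langle U_n,e_k\rangle$, $n\ge k$, are therefore uniformly Lipschitz on bounded intervals. By the Arzel\`a-Ascoli theorem and a diagonal argument, a subsequence of $U_n(\tau)$ converges weakly in $H^3$, locally uniformly in $\tau$, to some $U\in L^\infty([0,\infty);H^3)$. By compact embedding,
\begin{equation}\label{conv}
U_n\to U\quad\text{in }C\big([0,\tau_0];H^2(B)\cap C^1(\overline B)\big)
\end{equation}
for every $\tau_0>0$ and every ball $B$. Hence $F(\cdot,U_n)\to F(\cdot,U)$ in $C([0,\tau_0];L^2(B))$.

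It follows that for each $\tau$ the function
$$
R=U(\tau)-U_0-\int_0^\tau F(s,U(s))\,{\rm d}s
$$
satisfies $\int R\,\Lambda e_k=0$ for all $k$. Since $(1+|y|)^{-1}R\in L^2$, it is a tempered distribution, and so $\Lambda R=0$. The symbol of $\Lambda$ is a polynomial bounded below by $1$. Thus $R=0$, that is, $U$ solves \eqref{ref}.

\textbf{Step 3:} Recovering the density. Return to the variables $(t,x)$, put $u=\hu+w$, and define $\rho\ge0$ by \eqref{rho}. By \eqref{ref}, the functions $f=e^{\tau/p}\psi$ and $f=\phi/c_*$ are $C^1$ solutions of
$$
f_t+u\cdot\nabla f+qf\dv u=0,\qquad f|_{t=0}=\rho_0^q,
$$
with $q=b$ and $q=a$ respectively. Integration along the flow gives $e^{\tau/p}\psi=\rho^b$ and $\phi=c_*\rho^a$.

Set $\varphi=\rho^{\frac{\delta-1}{2}}=(\rho^b)^{p/2}$. It solves the first equation of \eqref{sym}. It belongs to $L^\infty([0,T];H^3)$, trivially if $p=2$ and by Lemma \ref{power} if $p\ge4$. Since $\nu=e^{-\tau}\varphi^2$, the last equation of \eqref{ref} is the last equation of \eqref{sym}. So $(\varphi,\phi,u)$ solves \eqref{sym} in the class \eqref{class}.

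Finally, work again in $(\tau,y)$ and let $m_n=|\psi_n|^{p/2-1}\psi_n$. By \eqref{conv}, $m_n$ converges to $e^{-\tau/2}\varphi$ locally uniformly, together with its gradient. Therefore
$$
m_n\nabla^4w_n=\nabla(m_n\nabla^3w_n)-\nabla m_n\otimes\nabla^3w_n\ \to\ e^{-\tau/2}\varphi\nabla^4w
$$
as distributions. The left-hand side is bounded in $L^2([0,\infty);L^2)$ by \eqref{bound}. As $\nabla^4\hu\in L^\infty([0,T];L^2)$, we obtain $\varphi\nabla^4u\in L^2([0,T];L^2)$.

\subsection{Uniqueness}
Here and in \S5 we use the variables $(t,x)$, and constants may also depend on $T$ and on the solutions. Let $(\varphi_i,\phi_i,u_i)$, $i=1,2$, solve \eqref{sym} in the class \eqref{class} with the same data, and let $(\bar\varphi,\bar\phi,\bar u)$ be the first solution minus the second. Put
$$
\tilde\nu=\tfrac12(\varphi_1^2+\varphi_2^2),\qquad \tilde u=\tfrac12(u_1+u_2),\qquad g=\varphi_1+\varphi_2,
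$$
and $Z=|(\bar\varphi,\bar\phi,\bar u)|_2$, $G=|\sqrt{\tilde\nu}\,\nabla\bar u|_2$. Note that $|\varphi_1|+|g|+|\nabla\tilde\nu|\le C\sqrt{\tilde\nu}$. Since $\cV$ is bilinear,
\begin{equation}\label{diff}
\begin{cases}
\bar\varphi_t+u_1\cdot\nabla\bar\varphi=-\frac{\delta-1}{2}\varphi_1\dv\bar u+r_1,\\[3pt]
\bar\phi_t+u_1\cdot\nabla\bar\phi=-a\phi_1\dv\bar u+r_2,\\[3pt]
\bar u_t+u_1\cdot\nabla\bar u=-a\phi_1\nabla\bar\phi+\cV(\tilde\nu,\bar u)+\cV(g\bar\varphi,\tilde u)+r_3 .
\end{cases}
\end{equation}
Each $r_i$ is a sum of products of a component of $(\bar\varphi,\bar\phi,\bar u)$ with a first derivative of $(\varphi_2,\phi_2,u_2)$, so $|r_i|_2\le CZ$.

All right-hand sides in \eqref{diff} lie in $L^\infty([0,T];L^2)$. Multiply \eqref{diff} by $\chi(x/n)(\bar\varphi,\bar\phi,\bar u)$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball, integrate, and let $n\to\infty$. The cutoff leaves no trace, because $u_1\cdot\nabla(\chi(x/n))$ is uniformly bounded and vanishes for $|x|<n$.

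After integration by parts, the transport terms and the sum of the two terms containing $\phi_1$ contribute at most $CZ^2$. The term $\varphi_1\dv\bar u$ contributes at most $CZG$. By \eqref{split} and \eqref{coer} with $\eta=\alpha$,
$$
\int\cV(\tilde\nu,\bar u)\cdot\bar u\le-\alpha G^2+CZG .
$$
Lastly, since $|g\bar u|_6\le C|\nabla(g\bar u)|_2\le C(Z+G)$,
\begin{align*}
\int\cV(g\bar\varphi,\tilde u)\cdot\bar u
&=\int g\bar\varphi\,\big((1-\theta)\dv\mathbb S(\tilde u)\cdot\bar u-\theta\,\mathbb S(\tilde u):\nabla\bar u\big)\\
&\le CZ\big(|\nabla^2\tilde u|_3|g\bar u|_6+|\nabla\tilde u|_\infty G\big)\le CZ(Z+G).
\end{align*}
Altogether $\frac12(Z^2)'\le-\alpha G^2+CZ(Z+G)\le CZ^2$. As $Z(0)=0$, we get $Z\equiv0$. Theorem \ref{thsym} is proved. \qed

\section{Proof of Theorem \ref{main}}

Let $(\varphi,\phi,u)$ and $\rho$ be given by Theorem \ref{thsym}. Since $H^3$ does not embed in $C^2$, the statement on classical solutions requires one more fact. We obtain it by the standard device of freezing the coefficient, here along a particle path.

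\begin{lemma}\label{cont}
The function $\varphi^2\nabla^2u$ has a continuous representative on $[0,T]\times\R^3$, which vanishes where $\rho=0$.
\end{lemma}

\begin{proof}
Let $L=-\dv\mathbb S$. Its symbol is a symmetric matrix of quadratic forms, bounded below by $\alpha|\xi|^2$. So for $r>0$ the operator $e^{-rL}$ is the convolution with $\Gamma_r(x)=r^{-3/2}\Gamma_1(x/\sqrt r)$, where $\Gamma_1\in\mathcal S$. By scaling,
\begin{equation}\label{kernel}
|\nabla^2\Gamma_r|_2+\big||x|\nabla^4\Gamma_r\big|_{6/5}\le Cr^{-7/4}.
\end{equation}

Fix a ball $B$ and $\chi\in C_c^\infty$ equal to $1$ on $B$, and allow constants to depend on them. Let $z=\chi(u-\hu)$. Since $H^2_{loc}$ is an algebra, \eqref{sym}, \eqref{bur} and \eqref{class} give
$$
z_t+\varphi^2Lz=f\in L^\infty([0,T];H^2),\qquad z(0)=0 .
$$
Given $(t,x)\in[0,T]\times B$, let $X(s)$ be the particle path with $X(t)=x$, and let $m(s)=\varphi^2(s,X(s))$. By \eqref{rho},
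$$
\omega(s):=\int_s^tm(s')\,{\rm d}s'\ge C^{-1}m(t)(t-s)\qquad\text{for }0\le s\le t .
$$
The translate $\tilde z(s,\xi)=z(s,X(s)+\xi)$ solves $\tilde z_s+m(s)L\tilde z=f_1+f_2$, where
$$
f_1=(f+X'(s)\cdot\nabla z)(s,X(s)+\xi),\qquad f_2=\big(m(s)-\varphi^2(s,X(s)+\xi)\big)L\tilde z .
$$
Here $\|f_1\|_2\le C$, $|f_2|\le C|\xi|\,|L\tilde z|$ and $|L\tilde z|_6\le C$. Duhamel's formula reads
$$
e^{-rL}\tilde z(t)=\int_0^t\Gamma_{r+\omega(s)}*(f_1+f_2)(s)\,{\rm d}s .
$$
Apply $\nabla^4$ and evaluate at $\xi=0$. For $f_1$ we put two derivatives on the kernel, and for $f_2$ all four. By \eqref{kernel} and H\"older's inequality,
$$
\varphi^2(t,x)\,\big|\nabla^4e^{-rL}z(t,x)\big|\le Cm(t)\int_0^t\big(r+m(t)(t-s)\big)^{-7/4}{\rm d}s\le Cr^{-3/4}.
$$

The functions $Q_r=\varphi^2\nabla^2e^{-rL}z$ are continuous on $[0,T]\times B$ and vanish where $\rho=0$. The last estimate gives $|\partial_rQ_r|\le Cr^{-3/4}$, so they converge uniformly as $r\to0$. For each $t$, their limit in $L^2(B)$ is $\varphi^2\nabla^2z$. Since $\hu\in C^2$, the lemma follows.
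\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1:} Existence. Theorem \ref{thsym} gives (A) and (B), and the far field condition holds because $\phi(t)\in H^3$. By Lemma \ref{cont} and \eqref{sym}, the functions $\varphi,\phi,u$ belong to $C^1([0,T]\times\R^3)$, and (C) holds at every vacuum point.

Formula \eqref{rho} says that $\rho(t,X)\det\nabla X=\rho_0$. By a change of variables, $\rho_t+\dv(\rho u)=0$ as distributions. Testing this equation with the product of $u\in C^1$ and a test function gives
$$
(\rho u)_t+\dv(\rho u\otimes u)=\rho(u_t+u\cdot\nabla u).
$$
Also $P=A(\phi/c_*)^{\gamma/a}$ and $\rho^\delta=\varphi^{2\theta}$ are $C^1$, with $\nabla P=\rho\,a\phi\nabla\phi$ and $\nabla\rho^\delta=\theta\rho\nabla\varphi^2$. Thus $\dv\mathbb T=\rho\,\cV(\varphi^2,u)$. Multiplying the last equation of \eqref{sym} by $\rho$ now yields the momentum equations. So $(\rho,u)$ is a regular solution.

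\textbf{Step 2:} Classical solutions. By Lemma \ref{cont}, the derivatives
$$
\partial_j\mathbb T=\rho\,\varphi^2\,\mathbb S(\partial_ju)+(\partial_j\rho^\delta)\,\mathbb S(u)
$$
are continuous. If $\min(\gamma,\delta)\le3$, then $\rho$ is a power of $\varphi$ or of $\phi/c_*$ with exponent at least $1$, so $\rho\in C^1([0,T]\times\R^3)$. Every term of \eqref{ns} is then continuous, and \eqref{ns} holds pointwise.

\textbf{Step 3:} Uniqueness. Now let $(\rho,u)$ be any regular solution. The associated triple $(\varphi,\phi,u)$ is in the class \eqref{class}, so by \S4.2 it suffices to show that it solves \eqref{sym}.

On the open set $\Omega=\{\rho>0\}$, the functions $\rho$ and $\nabla\rho$ are continuous, and so is $\rho_t$ by the continuity equation. The chain rule and division by $\rho$ give \eqref{sym} in $\Omega$. Outside $\Omega$, the last equation of \eqref{sym} reduces to (C). For $\varepsilon>0$, the function $f=(\varphi-\varepsilon)_+$ is supported in $\Omega$, and hence solves
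$$
f_t+u\cdot\nabla f+\tfrac{\delta-1}{2}\,\mathbf 1_{\{\varphi>\varepsilon\}}\,\varphi\dv u=0
$$
in all of $(0,T)\times\R^3$. Letting $\varepsilon\to0$ gives the first equation of \eqref{sym}. The second follows in the same way from $(\phi-\varepsilon)_+$.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{burgers}}
Since $\nabla^2u_0\in H^2$, we have $u_0\in C^2$ and $|\nabla^2u_0|_\infty\le C$. Put $\sigma=e^{-\tau}\in(0,1]$. In the variables \eqref{ss}, the characteristic $x=\xi+tu_0(\xi)$ becomes
$$
y=Y(\xi)=\sigma\xi+(1-\sigma)u_0(\xi).
$$
The eigenvalues of $\nabla Y$ are $\lambda'=\sigma+(1-\sigma)\lambda$ with $\lambda\in\operatorname{Sp}(\nabla u_0)$. By $(A_2)$ we have $|\lambda'|\ge(1-\sigma)\kappa$, and so
$$
1=\lambda'+(1-\sigma)(1-\lambda)\le|\lambda'|\big(1+\kappa^{-1}|1-\lambda|\big)\le C|\lambda'| .
$$
Thus $|\det\nabla Y|\ge C^{-1}$, and $\nabla Y$ and $(\nabla Y)^{-1}$ are bounded uniformly in $(\sigma,\xi)$. Hadamard's theorem states that a $C^1$ map of $\R^3$ into itself whose Jacobian matrix has a bounded inverse is a diffeomorphism. Hence $\hu(t,\xi+tu_0(\xi))=u_0(\xi)$ defines a global $C^2$ solution of \eqref{bur}. It is the only one, because classical solutions are constant along characteristics.

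We have $\hv\circ Y=\sigma(u_0-\xi)$, so
$$
(\nabla\hv)\circ Y=\sigma(\nabla u_0-\mathbb I_3)(\nabla Y)^{-1},
$$
and $|\nabla\hv|_\infty\le C\sigma$. Differentiating this identity up to three times, and using the boundedness of $\nabla u_0$, $\nabla^2u_0$ and $(\nabla Y)^{-1}$, we find
$$
|\nabla^k\hv|\circ Y\le C\sigma\sum_{j=2}^k|\nabla^ju_0|,\qquad k=2,3,4 .
$$
Since $|\det\nabla Y|\le C$, a change of variables gives $\|\nabla^2\hv\|_2\le C\sigma$. \qed

\subsection{Proof of Lemma \ref{calc}}
The bound $|f|_\infty\le\|f\|_3$ follows by applying the one-dimensional inequality $\sup f^2\le\int_\R(f^2+f'^2)$ in each variable in turn.

We have $|f|_\infty+|\nabla f|_4\le C\|f\|_2$ and $|\nabla g|_4\le C[g]$. In \eqref{prod}, if two factors carry one derivative each, we put them in $L^4$ and the third in $L^\infty$. Otherwise we put the differentiated factor (or $f$, if there is none) in $L^2$ and the other two in $L^\infty$. Inequality \eqref{comm} follows from Leibniz' rule and \eqref{prod}, applied to $f$, $\nabla g$ and $1$.

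For $i+j\le2$, \eqref{neg} follows from \eqref{prod}. The products $\nabla f\,\nabla^2g$ and $\nabla^2f\,\nabla g$ are bounded by $C\|f\|_2[g]$ in $L^{4/3}$, which embeds in $H^{-1}$. The two remaining cases reduce to the previous ones through
$$
g\,\nabla^3f=\nabla(g\,\nabla^2f)-\nabla g\otimes\nabla^2f,\qquad f\,\nabla^3g=\nabla(f\,\nabla^2g)-\nabla f\otimes\nabla^2g .
$$
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{power}}
Since $s^q$ is $C^2$ on $[0,\infty)$, the chain rule bounds $\|f^q\|_2$. For the third derivatives let $g=f+\varepsilon$ with $\varepsilon>0$. An integration by parts gives
$$
I:=\int g^{-2}|\nabla f|^6=\int g^{-1}\dv\big(|\nabla f|^4\nabla f\big)\le CI^{1/2}|\nabla f|_\infty|\nabla^2f|_2 ,
$$
so $I^{1/2}\le C\|f\|_3^2$. Moreover,
$$
|\nabla^3g^q|\le C(q)\,g^{q-2}\big(g|\nabla^3f|+|\nabla f||\nabla^2f|+g^{-1}|\nabla f|^3\big).
$$
Hence $|\nabla^3g^q|_2\le C(q)(\|f\|_3+\varepsilon)^q$. As $\varepsilon\to0$, $g^q$ tends to $f^q$ uniformly, and the lemma follows. \qed

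\end{document}
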